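\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathcal T}
\newcommand{\VV}{\mathcal V}
\renewcommand{\O}{\mathcal O}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Hom}{Hom}
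\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Phantoms on products of del Pezzo surfaces]{On phantom categories on products of two del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the product of two general del Pezzo surfaces of degrees at most four carries an exceptional collection of maximal length which is not full. As a consequence, a product of two surfaces without phantom categories can have a phantom category.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is about exceptional collections on products of surfaces. All varieties are defined over~$\C$. Let $X$ be a smooth projective variety and let $\D^b(X)$ be its bounded derived category of coherent sheaves. A sequence $(\EE_1,\ldots,\EE_n)$ of objects of $\D^b(X)$ is an \emph{exceptional collection} if
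\begin{enumerate}
\item $\RHom(\EE_i,\EE_i)=\C$ for every $i$;
\item $\RHom(\EE_j,\EE_i)=0$ whenever $i<j$.
\end{enumerate}
It is \emph{full} if it generates $\D^b(X)$ as a triangulated category.

Suppose that $X$ has a full exceptional collection of length $n$. Then $K_0(X)\cong\Z^n$, so no exceptional collection on $X$ is longer, and those of length $n$ are said to have \emph{maximal length}. If such a collection is not full, its orthogonal complement is a \emph{phantom}: a nonzero admissible subcategory with zero Grothendieck group and zero Hochschild homology.

The first phantoms were found on varieties of general type, by S.\,Gorchinskiy and D.\,Orlov~\cite{GO} and by C.\,B\"ohning, H.-C.\,Graf von Bothmer, L.\,Katzarkov and P.\,Sosna~\cite{BBKS}. A.\,Kuznetsov conjectured that in the presence of one full exceptional collection all collections of maximal length are full \cite[Conjecture 1.10]{KuICM}. This was disproved by J.\,Krah~\cite{Kr} for the blow-up of $\P^2$ at ten general points. More examples on rational surfaces are given in \cite{MXY} and~\cite{HLSZ}.

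On the other hand, the conjecture holds on many varieties. S.\,Kuleshov and D.\,Orlov~\cite{KO} proved it for all del Pezzo surfaces. There are no phantoms at all on $\P^2$ (D.\,Pirozhkov, \cite{Pi}), nor on a blow-up of $\P^2$ at very general points of a smooth cubic (L.\,Borisov and K.\,Kemboi, \cite{BK}). For products the known positive results concern line bundles. Their exceptional collections of maximal length are full on $\P^m\times\P^n$ (K.\,Altmann and F.\,Witt, \cite{AW}) and on $(\P^1)^3$ (K.\,Altmann and M.\,Altmann, \cite{AA}). This leads to the following question.

\begin{question}
\label{question}
Does Kuznetsov's conjecture hold for products of two del Pezzo surfaces? Is a product of two surfaces without phantoms again without phantoms?
\end{question}

Neither of the standard ways of making phantoms in higher dimension applies here. The phantoms of \cite{GO} do live on products of two surfaces, but they are built from quasi-phantom subcategories of the factors. One can also blow up a subvariety that already has a phantom. For instance, blowing up $\P^4$ along a Bordiga surface gives a Fano fourfold containing Krah's phantom.

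We answer both parts of Question~\ref{question} in the negative.

\begin{theorem}[see Theorem~\ref{theorem_main} and Corollary~\ref{corollary_main}]
Let $(S,S')$ be a general pair of del Pezzo surfaces of degrees $d,d'\le4$. Then $S\times S'$ has an exceptional collection of maximal length $(12-d)(12-d')$ which is not full. In particular, $\D^b(S\times S')$ contains a phantom. The pair can be chosen so that neither $\D^b(S)$ nor $\D^b(S')$ contains one.
\end{theorem}

For example, this applies to the product of two general cubic surfaces.

The proof has two steps. A quartic del Pezzo surface determines five points of $\P^1$, so two such surfaces determine a $5\times5$ grid in $\P^1\times\P^1$. We first show that $\D^b(S\times S')$ contains the derived category of the blow-up of $\P^1\times\P^1$ at any subset of this grid. A subset of nine points gives a surface with the same Picard rank as Krah's, but a very special one. The surfaces that we use have four moduli instead of twelve and contain a chain of eight $(-2)$-curves. In the second step we show that a general such surface nevertheless has a contraction to $\P^2$ to which Krah's theorem applies. It is found by iterating Cremona transformations.

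The method does not tell us explicitly which pairs $(S,S')$ are general enough. It says nothing about factors of degree at least five, or about Fano threefolds such as $S\times\P^1$. We also do not know whether a non-full collection of maximal length on $S\times S'$ can consist of line bundles.

\section{Preliminaries}

\subsection{Generalities on exceptional collections}
\label{section_general}

We use the following standard facts, see~\cite{Bo}.

\subsubsection{Strong collections}
The triangulated subcategory $\langle\EE_1,\ldots,\EE_n\rangle$ generated by an exceptional collection is admissible. The collection is \emph{strong} if all complexes $\RHom(\EE_i,\EE_j)$ have cohomology only in degree zero. In that case $\langle\EE_1,\ldots,\EE_n\rangle$ is equivalent to the bounded derived category of finite-dimensional modules over $\End(\bigoplus_i\EE_i)$.

\subsubsection{Products}
By the K\"unneth formula,
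\begin{equation}
\label{eq_kunneth}
\RHom(\EE\boxtimes\EE',\FF\boxtimes\FF')\cong\RHom(\EE,\FF)\otimes\RHom(\EE',\FF'),
\end{equation}
compatibly with composition. If $(\EE_i)$ and $(\EE'_j)$ are full exceptional collections on $X$ and $X'$, then the objects $\EE_i\boxtimes\EE'_j$ in lexicographic order form a full exceptional collection on $X\times X'$.

\subsubsection{Blow-ups}
Let $\pi\colon Y\to X$ be the blow-up of a smooth surface at distinct points $z_1,\ldots,z_m$, with exceptional curves $E_1,\ldots,E_m$. Put $\TT_i=\O_{E_i}(-1)[-1]$. These objects are exceptional and mutually orthogonal. By Orlov's theorem~\cite{Or}, there is a semiorthogonal decomposition
\begin{equation}
\label{eq_orlov}
\D^b(Y)=\langle\TT_1,\ldots,\TT_m,\pi^*\D^b(X)\rangle.
\end{equation}
The triangle $\TT_i\to\O_Y\to\O_Y(E_i)$ gives, for a vector bundle $\VV$ on $X$, an isomorphism
\begin{equation}
\label{eq_fiber}
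\RHom(\TT_i,\pi^*\VV)\cong\VV|_{z_i},
\end{equation}
which is functorial in $\VV$. It also shows that the right mutation of $\TT_i$ through $\O_Y$ is $\O_Y(E_i)$, up to a shift.

\subsubsection{Subcollections}
A non-full collection in a part of the category gives one in the whole category.

\begin{lemma}
\label{lemma_replace}
Let $\cA\subset\D^b(X)$ be generated by $m$ members of a full exceptional collection. Suppose that $\cA$ contains an exceptional collection of length $m$ which does not generate $\cA$. Then $X$ has an exceptional collection of maximal length which is not full. Its orthogonal complement is a phantom.
\end{lemma}
\begin{proof}
Mutate the other members of the full collection to the left. This gives $\D^b(X)=\langle\EE_1,\ldots,\EE_{n-m},\cA\rangle$ with exceptional $\EE_i$. By assumption $\cA=\langle\PP,\FF_1,\ldots,\FF_m\rangle$ with exceptional $\FF_i$ and $\PP\ne0$. The collection $(\EE_1,\ldots,\EE_{n-m},\FF_1,\ldots,\FF_m)$ is exceptional, and its orthogonal complement is equivalent to $\PP$. Both $K_0$ and Hochschild homology are additive for semiorthogonal decompositions. Hence $K_0(\PP)\oplus\Z^n\cong\Z^n$ and $HH_\bullet(\PP)\oplus\C^n\cong\C^n$, so both invariants of $\PP$ vanish.
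\end{proof}

\subsection{Krah's collection}

We rely on the following result.

\begin{theorem}[{\cite[Theorem 1.1]{Kr}}]
\label{theorem_krah}
Let $Y$ be the blow-up of $\P^2$ at ten general points. Denote by $H$ the pull-back of a line and by $E_1,\ldots,E_{10}$ the exceptional curves, and put
$$D_i=-6H+2\sum_{j=1}^{10}E_j-E_i,\qquad F=-19H+6\sum_{j=1}^{10}E_j.$$
Then
\begin{equation}
\label{eq_krah}
(\O_Y,\O_Y(D_1),\ldots,\O_Y(D_{10}),\O_Y(F),\O_Y(2F))
\end{equation}
is an exceptional collection of maximal length which is not full.
\end{theorem}

Let $U\subset(\P^2)^{10}$ be the set of tuples of distinct points for which (\ref{eq_krah}) is exceptional. It is Zariski open by semicontinuity, and it is non-empty by Theorem~\ref{theorem_krah}. This is all that we need to know about $U$.

We will deform such collections, so we need an open condition which prevents fullness.

\begin{definition}
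An exceptional collection of line bundles $(\LL_1,\ldots,\LL_n)$ is \emph{Hom-free} if $\Hom(\LL_i,\LL_j)=0$ for all $i\ne j$.
\end{definition}

For a tuple in $U$, collection (\ref{eq_krah}) is Hom-free. Indeed, the difference between a later and an earlier divisor either has negative intersection with $H$ or equals $E_i-E_j$ with $i\ne j$. In neither case is it effective.

Krah proves non-fullness by means of Kuznetsov's pseudoheight. For our purposes the following direct argument is enough.

\begin{lemma}
\label{lemma_homfree}
A Hom-free collection on a smooth projective surface is not full.
\end{lemma}
\begin{proof}
Let $\mathcal W$ be the category of sheaves having a finite filtration with quotients among the $\LL_i$. Since $\End(\LL_i)=\C$ and $\Hom(\LL_i,\LL_j)=0$ for $i\ne j$, this category is closed under kernels, cokernels and extensions, see \cite[1.2]{Ri}. So the complexes with cohomology sheaves in $\mathcal W$ form a triangulated subcategory containing all $\LL_i$. It contains no skyscraper sheaf, because $\mathcal W$ consists of vector bundles.
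\end{proof}

\subsection{Blow-ups of nine points on a cubic}
\label{section_cubic}

The material of this subsection is classical; compare \cite{Ha} and, for the translations in Lemma~\ref{lemma_translation}, \cite{Sa}. We include proofs because we have to allow special and infinitely near points.

Let $\Lambda$ be the lattice with orthogonal basis $h,e_1,\ldots,e_9$, where $h^2=1$ and $e_i^2=-1$. Put $\kappa=3h-\sum e_i$. For $\alpha\in\Lambda$ with $\alpha^2=-2$ and $\alpha\cdot\kappa=0$, let $s_\alpha(v)=v+(v\cdot\alpha)\alpha$. Denote by $W$ the group generated by the permutations of the $e_i$ and by the reflection in $h-e_1-e_2-e_3$.

Let $C$ be a smooth projective curve of genus one. We write $\Pic C$ additively.

\begin{definition}
A \emph{period} is a homomorphism $\phi\colon\Lambda\to\Pic C$ such that $\deg\phi(v)=v\cdot\kappa$ for all $v$.
\end{definition}

Thus a period consists of a class $\phi(h)$ of degree three and nine points $q_i=\phi(e_i)$ of $C$. Embed $C$ into $\P^2$ by $|\phi(h)|$ and blow up $q_1,\ldots,q_9$ one after another, each on the strict transform of $C$. We call the resulting surface $Z(\phi)$. It does not depend on the order of the points. It contains $C$ as an anticanonical curve with $C^2=0$. Its Picard lattice is $\Lambda$, and $\phi$ is the restriction map to $C$. In particular, $\phi(\kappa)$ is the normal bundle of $C$.

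\begin{remark}
\label{remark_converse}
Conversely, let $Z$ be a smooth projective surface with $K_Z^2=0$ which contains $C$ as an anticanonical curve, and let $\pi\colon Z\to\P^2$ be a birational morphism. Then $\pi$ is a composition of nine blow-ups. The pull-back of a line and the total transforms of the exceptional curves identify $\Pic Z$ with $\Lambda$. The curve $\pi(C)$ is an irreducible cubic of geometric genus one, hence smooth. Since $C\cdot e_i=1$, each center of blow-up lies on its strict transform. So $Z=Z(\phi)$, where $\phi$ is the restriction map.
\end{remark}

\begin{lemma}
\label{lemma_weyl}
For every period $\phi$ and every $w\in W$ there is an isomorphism $Z(\phi\circ w)\cong Z(\phi)$ which is the identity on $C$.
\end{lemma}
\begin{proof}
It suffices to consider $w=s_\alpha$ with $\alpha=h-e_1-e_2-e_3$. If $\phi(\alpha)=0$, then $\phi\circ w=\phi$. Otherwise the divisor $q_1+q_2+q_3$ on $C$, viewed as a subscheme of $\P^2$, lies on no line. Its ideal sheaf is then $2$-regular, so it is generated by a net of conics. On $Z(\phi)$ this ideal sheaf generates $\O(-e_1-e_2-e_3)$. Hence the class $w(h)=2h-e_1-e_2-e_3$ moves in a net without base points. As $w(h)^2=1$, this net defines a birational morphism $Z(\phi)\to\P^2$.

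The total transforms of its exceptional curves are nine classes $e$ with $e\cdot w(h)=0$, $e^2=-1$ and $e\cdot\kappa=1$. The only such classes are $w(e_1),\ldots,w(e_9)$. It remains to apply Remark~\ref{remark_converse}.
\end{proof}

The translation of $C$ by $c\in\Pic^0C$ takes a class $D$ to $D+(\deg D)c$. So it acts trivially on $\Pic^0C$, and it takes $\phi$ to the period $v\mapsto\phi(v)+(v\cdot\kappa)c$, which defines an isomorphic surface.

\begin{lemma}
\label{lemma_translation}
Let $\phi$ be a period and $\delta=\phi(\kappa)$. For $n\in\Z^9$ with $\sum n_i=0$ define a period $\phi_n$ by
$$\phi_n(h)=\phi(h),\qquad\phi_n(e_i)=\phi(e_i)+n_i\delta.$$
Then there is an isomorphism $Z(\phi_n)\cong Z(\phi)$ which restricts to a translation of $C$.
\end{lemma}
\begin{proof}
Since $\phi_n(\kappa)=\delta$, we may assume that $n_i=1$, $n_j=-1$ and that the other entries vanish. Put
$$\alpha=e_i-e_j,\qquad\beta=\alpha+\kappa=3h-2e_j-\sum_{k\ne i,j}e_k.$$
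A reflection in $h-e_j-e_k-e_l$, with $k,l\ne i,j$, takes $\beta$ to $2h$ minus a sum of six basis vectors. A second reflection of this type takes it to $h$ minus a sum of three basis vectors. Therefore $s_\beta\in W$. One computes
$$s_\beta s_\alpha(v)=v-(v\cdot\alpha)\kappa+(v\cdot\kappa)\beta.$$
So $\phi\circ s_\beta s_\alpha$ is the translate of $\phi_n$ by $\phi(\beta)$, and Lemma~\ref{lemma_weyl} applies.
\end{proof}

\subsection{Del Pezzo surfaces and five points on a line}
\label{section_five}

Let $V$ be a three-dimensional vector space and let $\P^2$ be the plane of lines in $V$. Consider five points $p_a=[v_a]$ of $\P^2$, no three of which are collinear. The space of relations
$$R=\Big\{c\in\C^5\ \Big|\ \sum c_av_a=0\Big\}$$
has dimension two. A nonzero relation involves at least four vectors, so the five coordinates are pairwise linearly independent on $R$. Write $R=H^0(\P^1,\O(1))$. Then the coordinates are, up to scalars, the evaluations at five distinct points $x_1,\ldots,x_5\in\P^1$. These points are the classical \emph{Gale transform} of $p_1,\ldots,p_5$.

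Let $M$ be the variety of tuples of five distinct points of $\P^1$ up to projective equivalence. We identify it with the set of tuples beginning with $0,1,\infty$. The Gale transform is a morphism to $M$. It is surjective: given $x\in M$, embed $H^0(\P^1,\O(1))$ into $\C^5$ by evaluation and let $V$ be the quotient.

A quartic del Pezzo surface is known to have the derived category of a line with five orbifold points as a semiorthogonal component, see~\cite{KuQ}. We need the following elementary form of this fact.

\begin{proposition}
\label{prop_five}
Let $S$ be the blow-up of $\P^2$ at $r\ge5$ distinct points. Suppose that no three of the first five are collinear, and let $x_1,\ldots,x_5$ be their Gale transform. Then a full exceptional collection on $S$ contains a strong subcollection $(\FF_1,\ldots,\FF_5,\GG_0,\GG_1)$ with the following properties:
\begin{enumerate}
\item $\RHom(\FF_a,\FF_b)=0$ for $a\ne b$;
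\item there are isomorphisms, compatible with composition,
$$\Hom(\GG_i,\GG_j)\cong\Hom(\O_{\P^1}(i),\O_{\P^1}(j)),\qquad\Hom(\FF_a,\GG_i)\cong\O_{\P^1}(i)|_{x_a}.$$
\end{enumerate}
\end{proposition}
\begin{proof}
By (\ref{eq_orlov}) we may assume $r=5$. Put $\FF_a=\O_S(E_a)$ and let $\GG_1$ be the pull-back of $T_{\P^2}(-1)$. The collection $(\O,T_{\P^2}(-1),\O(1))$ on $\P^2$ is full and exceptional. Apply (\ref{eq_orlov}) and mutate the objects $\TT_a$ through $\O_S$. We obtain the full exceptional collection
$$(\O_S,\FF_1,\ldots,\FF_5,\GG_1,\O_S(H)),$$
in which the $\FF_a$ are mutually orthogonal. As $\RHom(\O_S,\FF_a)=\C$, the right mutation of $\O_S$ through $\FF_1,\ldots,\FF_5$ is, up to a shift, the sheaf $\GG_0$ defined by
\begin{equation}
\label{eq_G}
0\to\O_S\to\bigoplus_{a=1}^5\FF_a\to\GG_0\to0.
\end{equation}
So $(\FF_1,\ldots,\FF_5,\GG_0,\GG_1,\O_S(H))$ is full and exceptional.

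We compute the morphisms. Since $\RHom(\FF_a,\O_S)=0$, sequence (\ref{eq_G}) gives $\RHom(\FF_a,\GG_0)=\C f_a$, where $f_a$ is the natural map. By the Euler sequence, $\RHom(\O_S,\GG_1)=V$, and the evaluation of sections of $T_{\P^2}(-1)$ at $p_a$ is the projection $V\to V/\C v_a$. Hence $\RHom(\FF_a,\GG_1)=\C v_a\subset V$. Now apply $\RHom(-,\GG_1)$ to (\ref{eq_G}). The map $\bigoplus_a\C v_a\to V$ is surjective, so $\RHom(\GG_0,\GG_1)=R$. Moreover $c\circ f_a=c_av_a$ for $c\in R$. All these complexes lie in degree zero, and the last formula gives~(2).
\end{proof}

\section{Main results}

We can now state the main theorem precisely. Recall that the blow-up of $\P^2$ at $r\le8$ general points is a general del Pezzo surface of degree $9-r$.

\begin{theorem}
\label{theorem_main}
Let $r,r'\ge5$. There is a non-empty Zariski open subset $\Omega\subset(\P^2)^r\times(\P^2)^{r'}$ with the following property. If $S$ and $S'$ are the blow-ups of $\P^2$ given by a point of $\Omega$, then $S\times S'$ has an exceptional collection of maximal length $(r+3)(r'+3)$ which is not full. In particular, $\D^b(S\times S')$ contains a phantom.
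\end{theorem}

It has the following consequence.

\begin{corollary}
\label{corollary_main}
For all $d,d'\in\{1,2,3,4\}$ there are del Pezzo surfaces $S,S'$ of degrees $d,d'$ such that $\D^b(S)$ and $\D^b(S')$ contain no phantoms, while $\D^b(S\times S')$ contains a phantom.
\end{corollary}

For $x,y\in M$ and a subset $I\subset\{1,\ldots,5\}^2$, denote by $Y_I(x,y)$ the blow-up of $\P^1\times\P^1$ at the points $(x_a,y_b)$ with $(a,b)\in I$. The first step is to find these surfaces inside the derived category of the product.

\begin{proposition}
\label{prop_grid}
Let $S$ and $S'$ be surfaces as in Proposition~\ref{prop_five}, with Gale transforms $x$ and $y$. For every $I$, the category $\D^b(Y_I(x,y))$ is equivalent to a subcategory of $\D^b(S\times S')$ generated by $|I|+4$ members of a full exceptional collection.
\end{proposition}
\begin{proof}
Take the product of the full collections from Proposition~\ref{prop_five}, marking the objects on $S'$ with a prime. Consider its subcollection
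\begin{equation}
\label{eq_sub}
\FF_a\boxtimes\FF'_b\quad\text{for }(a,b)\in I,\qquad\GG_i\boxtimes\GG'_j\quad\text{for }i,j\in\{0,1\}.
\end{equation}
By (\ref{eq_kunneth}) it is strong. The objects of the first group are mutually orthogonal, and there are no morphisms from the second group to the first. The other morphisms are given, compatibly with composition, by
\begin{align*}
\Hom(\GG_i\boxtimes\GG'_j,\GG_k\boxtimes\GG'_l)&\cong\Hom_{\P^1\times\P^1}(\O(i,j),\O(k,l)),\\
\Hom(\FF_a\boxtimes\FF'_b,\GG_i\boxtimes\GG'_j)&\cong\O(i,j)|_{(x_a,y_b)}.
\end{align*}

On the blow-up $\pi\colon Y_I(x,y)\to\P^1\times\P^1$, the objects $\TT_{(a,b)}$ with $(a,b)\in I$ and $\pi^*\O(i,j)$ with $i,j\in\{0,1\}$ form a full exceptional collection by (\ref{eq_orlov}). By (\ref{eq_fiber}) it is strong, and its morphisms have exactly the description above. So the two collections have isomorphic endomorphism algebras, and they generate equivalent categories.
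\end{proof}

The second step is to carry Krah's collection over to special surfaces. The point of the next proposition is that its only genericity assumption concerns the anticanonical curve and its normal bundle. The surface $Z(\phi)$ may contain any number of $(-2)$-curves.

\begin{proposition}
\label{prop_special}
There are a smooth curve $C$ of genus one and a non-torsion class $\delta\in\Pic^0C$ with the following property. Let $\phi$ be any period with $\phi(\kappa)=\delta$, and let $\Gamma\subset Z(\phi)$ be an irreducible curve with $\Gamma\cdot C>0$. Then for all but finitely many $z\in\Gamma$ the blow-up of $Z(\phi)$ at $z$ has a Hom-free collection of length~$13$.
\end{proposition}
\begin{proof}
Choose a nonzero multihomogeneous polynomial $f$ on $(\P^2)^{10}$ which vanishes on the complement of $U$. Let $N$ be its degree in the last group of variables. The set
$$U_9=\{p\in(\P^2)^9\mid f(p,-)\text{ is not identically zero}\}$$
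is open and non-empty. Its elements are tuples of distinct points, as each of them extends to an element of $U$.

Nine general points lie on a smooth cubic, so there is a smooth cubic $C$ with $C^9\cap U_9\ne\emptyset$. Let $\ell\in\Pic C$ be the class of a line. The morphism
$$C^9\to\Pic^0C,\qquad p\mapsto3\ell-\sum p_i$$
is surjective. Hence the image of $C^9\cap U_9$ omits only finitely many points. Choose a non-torsion class $\delta$ in this image and let $T\subset C^9$ be the fiber over $\delta$. The first eight coordinates identify $T$ with $C^8$, and $T\cap U_9$ is a non-empty open subset of $T$.

Now let $\phi$ and $\Gamma$ be as in the statement, and put $Z=Z(\phi)$. After a translation of $C$ we may assume $\phi(h)=\ell$. Then the points $q_i=\phi(e_i)$ form an element of $T$. For $n\in\Z^9$ with $\sum n_i=0$ put
$$q(n)=(q_1+n_1\delta,\ldots,q_9+n_9\delta)\in T.$$
Since $\delta$ is not torsion, the points $q(n)$ form a product of eight infinite subsets of $C$. This product is Zariski dense in $T$. So $q(n)\in U_9$ for infinitely many $n$, and from now on we consider only such $n$.

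By Lemma~\ref{lemma_translation}, there is a morphism $\pi_n\colon Z\to\P^2$ which is the blow-up of the nine distinct points $q(n)$. Its exceptional curves $E_{n,1},\ldots,E_{n,9}$ satisfy
\begin{equation}
\label{eq_differences}
(E_{n,i}-E_{n,j})|_C=q_i-q_j+(n_i-n_j)\delta.
\end{equation}
Let $H_n\in\Pic Z$ be the pull-back of a line under $\pi_n$. This class determines the set of contracted curves. By (\ref{eq_differences}), the ordered set of contracted curves determines $n$. So each class occurs as $H_n$ for only finitely many $n$, and there are infinitely many different classes $H_n$.

We claim that the numbers $H_n\cdot\Gamma\ge0$ are unbounded. As $C^2=0$ and $\Gamma\cdot C>0$, we can fix $m$ such that $B=\Gamma+mC$ has $B^2>0$. By the Hodge index theorem, only finitely many classes of square one have a given intersection number with $B$. Since $H_n\cdot B=H_n\cdot\Gamma+3m$, the claim follows.

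Fix $n$ with $H_n\cdot\Gamma>N$. Then $\pi_n$ maps $\Gamma$ birationally onto an irreducible plane curve of degree greater than $N$. The nonzero form $f(q(n),-)$ has degree $N$, so it has finitely many zeros on this curve. Thus $(q(n),\pi_n(z))\in U$ for all but finitely many $z\in\Gamma$. For such $z$, the blow-up of $Z$ at $z$ is the blow-up of $\P^2$ at a tuple from $U$. It carries the Hom-free collection (\ref{eq_krah}).
\end{proof}

We apply this to the staircase
$$I_0=\{(1,1),(2,1),(2,2),(3,2),(3,3),(4,3),(4,4),(5,4),(5,5)\}.$$

\begin{lemma}
\label{lemma_staircase}
For all $(x,y)$ in a non-empty Zariski open subset of $M\times M$, the surface $Y_{I_0}(x,y)$ has a Hom-free collection of length $13$.
\end{lemma}
\begin{proof}
The surfaces $Y_{I_0}(x,y)$ form a smooth projective family over $M\times M$. The Picard group of a fiber is generated by the two rulings and the exceptional curves, so every line bundle on a fiber extends to the family. Being a Hom-free collection amounts to the vanishing of finitely many cohomology groups of line bundles, which is an open condition. It is therefore enough to find one suitable pair $(x,y)$.

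Take $C$ and $\delta$ from Proposition~\ref{prop_special}. Choose an origin $0\in C$ and identify $C$ with $\Pic^0C$. Choose $\tau\in C$ with $-2\tau=\delta$; it is not torsion. Let $\xi,\eta\colon C\to\P^1$ be the double covers given by the divisors $2[0]$ and $[0]+[\tau]$. Their involutions are $z\mapsto-z$ and $z\mapsto\tau-z$. Since $\tau\ne0$, the map $(\xi,\eta)\colon C\to\P^1\times\P^1$ is injective. Its image has bidegree $(2,2)$ and geometric genus one, so it is smooth. Thus $C$ is embedded as an anticanonical curve.

Choose $u\in C$ with $2u\notin\Z\tau$, and put
$$x_k=\xi(u-(k-1)\tau)\quad(1\le k\le5),\qquad y_k=\eta(u-(k-1)\tau)\quad(1\le k\le4).$$
For $k\ne l$, either of the equalities $x_k=x_l$ and $y_k=y_l$ would give $(k-l)\tau=0$ or $2u\in\Z\tau$. So the $x_k$ are distinct, and so are the $y_k$. For $1\le k\le4$ the points
$$u-(k-1)\tau\qquad\text{and}\qquad k\tau-u$$
of $C$ have coordinates $(x_k,y_k)$ and $(x_{k+1},y_k)$. These are the first eight points of the staircase. Their sum in $C$ is $4\tau$.

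Let $Z$ be the blow-up of $\P^1\times\P^1$ at these eight points. It has a birational morphism to $\P^2$, and $K_Z^2=0$. The strict transform of $C$ is anticanonical. The bundle $\O(2,2)|_C$ is given by the divisor $6[0]+2[\tau]$, so the normal bundle of $C$ in $Z$ is
$$2\tau-4\tau=\delta.$$
By Remark~\ref{remark_converse}, $Z=Z(\phi)$ for a period with $\phi(\kappa)=\delta$.

Let $\Gamma\subset Z$ be the strict transform of the line $\{x_5\}\times\P^1$. This line contains exactly one of the eight points, hence $\Gamma\cdot C=1$. By Proposition~\ref{prop_special} there is $y_5\notin\{y_1,\ldots,y_4\}$ such that the blow-up of $Z$ at $(x_5,y_5)$ has a Hom-free collection of length $13$. This blow-up is $Y_{I_0}(x,y)$.
\end{proof}

It remains to combine the two steps.

\begin{proof}[Proof of Theorem~\ref{theorem_main}]
Consider the open subset of $(\P^2)^r\times(\P^2)^{r'}$ on which both tuples satisfy the assumptions of Proposition~\ref{prop_five}. The Gale transforms define a surjective morphism from it to $M\times M$. Let $\Omega$ be the preimage of the open set from Lemma~\ref{lemma_staircase}.

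Take $S$ and $S'$ given by a point of $\Omega$, and put $Y=Y_{I_0}(x,y)$. The product $S\times S'$ has a full exceptional collection of length $(r+3)(r'+3)$. By Proposition~\ref{prop_grid}, it can be chosen so that $13$ of its members generate a subcategory $\cA\cong\D^b(Y)$. By Lemmas~\ref{lemma_staircase} and~\ref{lemma_homfree}, $\cA$ contains an exceptional collection of length $13$ which does not generate it. The theorem follows from Lemma~\ref{lemma_replace}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary_main}]
Put $r=9-d$ and $r'=9-d'$. After shrinking $\Omega$ we may assume that its points give pairs of del Pezzo surfaces. Since $r,r'\le8$, there are smooth cubics $C_1,C_2$ such that $\Omega$ meets $C_1^r\times C_2^{r'}$. A very general point of $C_1^r\times C_2^{r'}$ then lies in $\Omega$. The corresponding surfaces $S$ and $S'$ are blow-ups of $\P^2$ at very general points of a smooth cubic, so they have no phantoms by the main theorem of~\cite{BK}. Their product has a phantom by Theorem~\ref{theorem_main}.
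\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} K.\,Altmann, M.\,Altmann, ``Exceptional sequences of 8 line bundles on $(\P^1)^3$'', arXiv:2108.11806, 2021.

\bibitem{AW} K.\,Altmann, F.\,Witt, ``The structure of exceptional sequences on toric varieties of Picard rank two'', \textit{Algebraic Combinatorics}, 7, 2024.

\bibitem{BBKS} C.\,B\"ohning, H.-C.\,Graf von Bothmer, L.\,Katzarkov, P.\,Sosna, ``Determinantal Barlow surfaces and phantom categories'', \textit{J.\,Eur.\,Math.\,Soc.}, 17(7):1569--1592, 2015.

\bibitem{Bo} A.\,I.\,Bondal, ``Representation of associative algebras and coherent sheaves'', \textit{Math.\,USSR Izvestiya}, 34(1):23--42, 1990.

\bibitem{BK} L.\,Borisov, K.\,Kemboi, ``Non-existence of phantoms on some non-generic blowups of projective spaces'', \textit{Proc.\,Amer.\,Math.\,Soc.}, 153, 2025.

\bibitem{GO} S.\,Gorchinskiy, D.\,Orlov, ``Geometric phantom categories'', \textit{Publ.\,Math.\,IH\'ES}, 117:329--349, 2013.

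\bibitem{Ha} B.\,Harbourne, ``Blowings-up of $\P^2$ and their blowings-down'', \textit{Duke Math.\,J.}, 52(1):129--148, 1985.

\bibitem{HLSZ} Z.\,He, Y.-Z.\,Liu, M.\,Sheng, P.\,Zhou, ``Phantom subcategories on blow-ups of Hirzebruch surfaces'', arXiv:2609.14694, 2026.

\bibitem{Kr} J.\,Krah, ``A phantom on a rational surface'', \textit{Invent.\,Math.}, 235:1009--1018, 2024.

\bibitem{KO} S.\,A.\,Kuleshov, D.\,O.\,Orlov, ``Exceptional sheaves on del Pezzo surfaces'', \textit{Russian Acad.\,Sci.\,Izv.\,Math.}, 44(3):479--513, 1995.

\bibitem{KuQ} A.\,Kuznetsov, ``Derived categories of quadric fibrations and intersections of quadrics'', \textit{Adv.\,Math.}, 218(5):1340--1369, 2008.

\bibitem{KuICM} A.\,Kuznetsov, ``Semiorthogonal decompositions in algebraic geometry'', \textit{Proceedings of the ICM, Seoul}, vol.\,II, 635--660, 2014.

\bibitem{MXY} S.\,Ma, Y.\,Xiong, S.\,Yang, ``Echoes of phantoms on rational surfaces'', arXiv:2608.11796, 2026.

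\bibitem{Or} D.\,O.\,Orlov, ``Projective bundles, monoidal transformations, and derived categories of coherent sheaves'', \textit{Russian Acad.\,Sci.\,Izv.\,Math.}, 41(1):133--141, 1993.

\bibitem{Pi} D.\,Pirozhkov, ``Admissible subcategories of del Pezzo surfaces'', \textit{Adv.\,Math.}, 424:109046, 2023.

\bibitem{Ri} C.\,M.\,Ringel, ``Representations of $K$-species and bimodules'', \textit{J.\,Algebra}, 41(2):269--302, 1976.

\bibitem{Sa} H.\,Sakai, ``Rational surfaces associated with affine root systems and geometry of the Painlev\'e equations'', \textit{Comm.\,Math.\,Phys.}, 220(1):165--229, 2001.

\end{thebibliography}
\end{document}
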